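# Invariant self-dual subvarieties in isotropy modules of symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov and Tevelev classified the nilpotent orbit closures $X$ in the projectivized isotropy module of a complex symmetric space for which $X=\check X$. We treat all invariant irreducible subvarieties $X$ and all projective isomorphisms between $X$ and $\check X$. For an irreducible symmetric space, self-duality is decided in a Cartan subspace by the automorphisms of the restricted root system, and we list all self-dual orbit closures. Many of them move in pencils. For reducible spaces, we show that every invariant self-dual variety arises from the same construction, possibly applied to another symmetric space.

## 1. Introduction

A subvariety $X$ of a complex projective space $\mathbf P$ is *self-dual* if some isomorphism $\mathbf P\to\check{\mathbf P}$ carries $X$ onto its dual variety $\check X$. Smooth nonlinear examples are scarce. The known ones are the quadrics, the Segre varieties $\mathbf P^1\times\mathbf P^{n-1}$, the Grassmannian $\mathrm{Gr}(2,5)$ and the spinor tenfold; see [E]. Popov [P] found a large supply of singular examples among orbit closures.

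Let $\mathfrak g$ be a complex semisimple Lie algebra with Killing form $B$, and let $\theta$ be an involution of $\mathfrak g$. Let $\mathfrak k$ and $\mathfrak p$ be its $(+1)$- and $(-1)$-eigenspaces, and let $K$ be the connected subgroup of the adjoint group with Lie algebra $\mathfrak k$. We identify $\mathfrak p$ with $\mathfrak p^*$ by $B$. A nilpotent element $e\in\mathfrak p$ is *$(-1)$-distinguished* if it commutes with no nonzero semisimple element of $\mathfrak p$.

**Theorem 1** ([P, Theorem 5]). *Let $e\in\mathfrak p$ be a nonzero nilpotent element and $X=\mathbf P(\overline{K\cdot e})$. Then $X=\check X$ if and only if $e$ is $(-1)$-distinguished.*

Popov and Tevelev [PT, Theorems 8–14] listed these elements. Their classification has three restrictions: $X$ is an orbit closure, the orbit is nilpotent, and the self-duality is given by $B$. The last restriction is harmless for nilpotent orbits, since then $X\subseteq\check X$. In general it is not, and it is the hardest to remove.

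The goal of this paper is to remove all three. We reduce self-duality of any $K$-stable irreducible variety to a condition on a cone in a Cartan subspace (Theorems 4 and 5). For orbit closures we solve this condition explicitly (Theorems 6–8). For example, the adjoint module of $\mathsf E_8$ has 11 self-dual nilpotent orbit closures. Up to projective equivalence, its other self-dual orbit closures are 24 isolated varieties and five pencils. The main step is Theorem 3: for an irreducible symmetric space, with one exception, projectively equivalent invariant varieties are conjugate under an automorphism of $(\mathfrak g,\theta)$.

Several ingredients come from earlier work. We parametrize invariant varieties using the ideas of Bala–Carter [BC] and the decomposition classes of Borho–Kraft [BK]. The duals of nilpotent orbit closures, the case $Z=0$ of Theorem 2(iii), are the closures of the dual strata of Vilonen and Xue [VX, §3.1]. Generically semisimple varieties and their tangent spaces were reduced to a Cartan subspace in [BD]; for related results on discriminants see [T], [BM]. Linear maps preserving an orbit are studied in [Sc]. Lemma 3 uses the Casimir argument of Kostant [Ko] and Panyushev [Pa].

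## 2. Main reductions

We may assume that $\mathfrak k$ contains no nonzero ideal of $\mathfrak g$. The group $A$ of automorphisms of $\mathfrak g$ commuting with $\theta$ then acts faithfully on $\mathfrak p$, and $A^\circ=K$.

Let $\mathfrak g_{\mathbb R}$ be the real form with Cartan involution $\theta$. The pair $(\mathfrak g,\theta)$ is *irreducible* if $\mathfrak g_{\mathbb R}$ is simple. This includes the adjoint modules, for which $\mathfrak g_{\mathbb R}$ is a complex simple algebra. In general $\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_d$ and $K=K_1\times\dots\times K_d$, the factors belonging to irreducible pairs. Let $\mathbb T$ be the torus that rescales the summands $\mathfrak p_i$.

A *cone* is an irreducible closed subset stable under scalar multiplication. The dual $\check C$ of a cone $C$ is the closure of the union of the spaces $(T_xC)^\perp$ over the smooth points $x\in C$. Superscripts denote centralizers. A subspace is *toral* if it consists of commuting semisimple elements.

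For a nilpotent $e\in\mathfrak p$, zero included, fix a maximal toral subspace $\mathfrak a_e$ of $\mathfrak p^e$. The form $B$ is nondegenerate on it. Let $W_e$ (resp. $\Gamma_e$) be the group induced on $\mathfrak a_e$ by the elements of $K$ (resp. $A$) that fix $e$ and preserve $\mathfrak a_e$. For a cone $Z\subseteq\mathfrak a_e$, let $\check Z$ be its dual in $\mathfrak a_e$, and put
$$C(e,Z)=\overline{K\cdot(Z+e)},\qquad X(e,Z)=\mathbf P(C(e,Z)).$$
When speaking of $X(e,Z)$ we assume $C(e,Z)\neq0,\mathfrak p$.

**Theorem 2.** *Let $(\mathfrak g,\theta)$ be arbitrary.*

(i) *The $K$-stable cones in $\mathfrak p$ are precisely the $C(e,Z)$.*

(ii) *If $C(e,Z)$ and $C(e',Z')$ are equal (resp. $A$-conjugate), then $e$ and $e'$ are conjugate under $K$ (resp. $A$). The cones $C(e,Z)$ and $C(e,Z')$ are equal (resp. $A$-conjugate) if and only if $Z'\in W_e\cdot Z$ (resp. $Z'\in\Gamma_e\cdot Z$).*

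(iii) *The dual of $C(e,Z)$ is $C(e,\check Z)$.*

*In particular, $X=X(e,Z)$ satisfies $X=\check X$ if and only if $\check Z\in W_e\cdot Z$.*

The next theorem controls arbitrary projective isomorphisms. For $\mathfrak g_{\mathbb R}=\mathfrak{so}_{2,4}$ we have $\mathfrak p=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, and $K$ acts through $\mathrm{SO}_2\times\mathrm{SL}_2\times\mathrm{SL}_2$. Each tensor factor defines a $K$-stable Segre variety $\mathbf P^1\times\mathbf P^3$. Only two of these three are $A$-conjugate.

**Theorem 3.** *Let $(\mathfrak g,\theta)$ be irreducible, and let $C,C'$ be $K$-stable cones with $gC=C'$ for some $g\in\mathrm{GL}(\mathfrak p)$. Then $C$ and $C'$ are $A$-conjugate, unless $\mathfrak g_{\mathbb R}=\mathfrak{so}_{2,4}$ and both are among the cones over these three Segre varieties.*

Fix a Cartan subspace $\mathfrak a\subseteq\mathfrak p$, with restricted root system $\Sigma$ and base $\Pi$. For $I\subseteq\Pi$, let $\mathfrak a_I$ be the common kernel of the roots in $I$. Put $\mathfrak m=\mathfrak g^{\mathfrak a_I}$ and $\mathfrak p_I=\mathfrak p\cap[\mathfrak m,\mathfrak m]$, and let $\mathfrak g_I$ be the semisimple algebra generated by $\mathfrak p_I$. After conjugating by $K$, we may assume that for some $I$
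$$\mathfrak a_e=\mathfrak a_I\quad\text{and}\quad e\text{ is $(-1)$-distinguished in }\mathfrak p_I .\tag{1}$$
Here $e=0$ if $I=\varnothing$. Every such pair $(I,e)$ occurs, so these data can be read from [BC] and [PT]. Let $\Gamma_I$ be the group induced on $\mathfrak a_I$ by its stabilizer in $\operatorname{Aut}\Sigma$.

**Theorem 4.** *Let $(\mathfrak g,\theta)$ be irreducible, let (1) hold, and let $X=X(e,Z)$. Then $\Gamma_e=\Gamma_I$, and the following are equivalent:*

(i) *$X$ is self-dual;*

(ii) *$\check X=aX$ for some $a\in A$;*

(iii) *$\check Z=wZ$ for some $w\in\Gamma_I$.*

The varieties of Theorem 1 are those with $I=\Pi$. For general $X$, a condition on $Z$ cannot be avoided: every cone equal to its own dual with respect to a nondegenerate quadratic form occurs as $Z$.

For reducible pairs, (i) does not imply (ii), even if $\mathbb T$ is added to $A$. For example, take $X=\mathbf P(\mathfrak p_1)$ in $\mathbf P(\mathfrak p_1\oplus\mathfrak p_2)$, where the two pairs are not isomorphic and $\dim\mathfrak p_1=\dim\mathfrak p_2$. The next theorem shows that a change of pair always repairs this.

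**Theorem 5.** *Let $(\mathfrak g,\theta)$ be arbitrary. If $\check Z\in\Gamma_e\mathbb T\cdot Z$, then $X(e,Z)$ is self-dual. Conversely, every self-dual $K$-stable irreducible subvariety of $\mathbf P(\mathfrak p)$ is projectively equivalent to a variety of this form, attached to a possibly different symmetric pair.*

Now let $x=s+e$ with $0\ne s\in\mathfrak a_e$. Every non-nilpotent element of $\mathfrak p$ is conjugate to such an $x$. The closure of the orbit of $[x]$ in $\mathbf P(\mathfrak p)$ is $X(e,\mathbb Cs)$.

**Theorem 6.** *Let $X=X(e,\mathbb Cs)$.*

(a) *Let $(\mathfrak g,\theta)$ be irreducible. If $X$ is self-dual, then $\dim\mathfrak a_e=2$. If $\dim\mathfrak a_e=2$, then $\Gamma_e$ is one of the groups below, and $X$ is self-dual exactly for the indicated lines $\mathbb Cs$.*

| $\Gamma_e$ | lines $\mathbb Cs$ | projective equivalence classes |
|---|---|---|
| $\{\pm1\}$ | the isotropic lines | two |
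| dihedral of order 4 or 12 | the isotropic lines and the bisectors of adjacent mirrors | two |
| dihedral of order 8 | all lines | the points of $\mathbf P(\mathfrak a_e)/\Gamma_e\simeq\mathbf P^1$ |

(b) *If $s$ has nonzero components in at least two of the $\mathfrak p_i$, then $X$ is self-dual if and only if $\dim\mathfrak a_e=2$.*

The remaining non-nilpotent orbit closures are joins of a variety as in (a) with nilpotent orbit closures.

Theorem 2 is proved in Section 3, and Theorems 3–6 in Section 4. The equality $\Gamma_e=\Gamma_I$ and the determination of these groups are deferred to Sections 5 and 6. Section 7 contains examples.

## 3. Proof of Theorem 2

We use the following facts from [KR], valid for any reductive symmetric pair. Cartan subspaces are $K$-conjugate. There are finitely many nilpotent orbits. A nonzero nilpotent $e$ lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\mathfrak k$ and $f\in\mathfrak p$, and this triple is unique up to the stabilizer $K_e$.

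**Lemma 1.** *Let $s\in\mathfrak p$ be semisimple and let $e\in\mathfrak p^s$ be nilpotent. The maximal toral subspaces of $\mathfrak p^s\cap\mathfrak p^e$ are conjugate under $K_s\cap K_e$.*

*Proof.* Work in the reductive algebra $\mathfrak g^s$. Given such a subspace $\mathfrak c$, choose a triple through $e$ in the centralizer of $\mathfrak c$ (the zero triple if $e=0$). Then $\mathfrak c$ is a Cartan subspace of the centralizer of this triple. Now use conjugacy of triples, and then conjugacy of Cartan subspaces. $\square$

By maximality, $\mathfrak a_e$ is the intersection of $\mathfrak p$ with the center of $\mathfrak g^{\mathfrak a_e}$. Hence it is conjugate to an intersection of root hyperplanes in $\mathfrak a$, and so to some $\mathfrak a_I$. We have an orthogonal decomposition $\mathfrak p^{\mathfrak a_I}=\mathfrak a_I\oplus\mathfrak p_I$, so maximality is equivalent to the second condition in (1). The space $\mathfrak a_e$ has a real form on which $B$ is positive definite and all weights of $\mathfrak a_e$ in $\mathfrak g$ are real. The group $\Gamma_e$ permutes these weights, which span $\mathfrak a_e^*$, so it is finite.

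*Proof of* (i). Choose a triple through $e$ that commutes with $\mathfrak a_e$. Its one-parameter torus rescales $e$ and fixes $\mathfrak a_e$. Hence $C(e,Z)$ is a cone.

Conversely, let $C$ be a $K$-stable cone. The set $Z_e=\{s\in\mathfrak a_e\mid s+e\in C\}$ is closed and stable under scalars. By Jordan decomposition and Lemma 1, $C$ is the union of finitely many sets $K\cdot(Z_e+e)$. So $C=C(e,Z)$ for a component $Z$ of some $Z_e$.

*Proof of* (ii). Suppose that $a(s+e)=s'+e$ with $a\in A$ and $s,s'\in\mathfrak a_e$. Then $ae=e$ and $as=s'$. By Lemma 1, after multiplying $a$ by an element of $K_{s'}\cap K_e$, we have $a\mathfrak a_e=\mathfrak a_e$. Thus $s'\in\Gamma_es$, and $s'\in W_es$ if $a\in K$.

If $aC(e,Z)=C(e',Z')$, constructibility gives $a(s+e)\in K\cdot(Z'+e')$ for general $s\in Z$. Hence $ae\in Ke'$. If $e=e'$, then $Z$ lies in one of the finitely many translates of $Z'$, and conversely. This proves the "only if" statement, and the "if" statement is clear.

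*Proof of* (iii). Let $s$ be a general point of $Z$, so that $\mathfrak g^s=\mathfrak g^Z$. Put $x=s+e$ and $\mathfrak q=\mathfrak g^x=\mathfrak g^s\cap\mathfrak g^e$. By generic smoothness, the tangent space to $C(e,Z)$ at $x$ is $[\mathfrak k,x]+T_sZ$. Its orthogonal complement is
$$N_x=\{y\in\mathfrak q\cap\mathfrak p\mid y\perp T_sZ\}.$$
Let $\mathfrak q'$ be the sum of the nonzero weight spaces of $\mathfrak a_e$ in $\mathfrak q$. Put $N_s=\mathfrak a_e\cap(T_sZ)^\perp$ and $\mathfrak n=\mathfrak p_I^{\,e}$. Then
$$N_x=N_s\oplus\mathfrak n\oplus(\mathfrak q'\cap\mathfrak p).\tag{2}$$

Every weight $\alpha$ of $\mathfrak q'$ vanishes on $Z$. The vector dual to $\alpha$ therefore lies in $N_s$, and $\alpha$ is nonzero on this vector. Choose $t\in N_s$ on which no such weight vanishes. Then $[\mathfrak q'\cap\mathfrak k,t]=\mathfrak q'\cap\mathfrak p$. So the action map $K_x^\circ\times(N_s\oplus\mathfrak n)\to N_x$ has surjective differential at $(1,t)$, and it is dominant.

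Let $K_I$ be the connected group with Lie algebra $\mathfrak k\cap\mathfrak g_I$. It fixes $\mathfrak a_e$ pointwise. The space $\mathfrak n$ is the orthogonal complement of $T_e(K_Ie)$ in $\mathfrak p_I$. Theorem 1 for $\mathfrak g_I$ thus gives $e\in\mathfrak n\subseteq\overline{K_Ie}$. Hence
$$N_s+e\subseteq N_x\subseteq\overline{K\cdot(N_s+e)}.$$
Letting $s$ vary proves (iii). $\square$

## 4. Proofs of Theorems 3–6

We use Cartan's classification [He] freely. We also use the fact that a tensor product of two nontrivial modules over a simple Lie algebra is never simple.

For an irreducible pair there are two possibilities. Either $\mathfrak p$ is a simple $K$-module and $K$ is semisimple, or the pair is *Hermitian*. In the Hermitian case $\mathfrak p=V^+\oplus V^-$, where $V^\pm$ are mutually dual faithful simple modules on which the center of $K$ acts by $t^{\pm1}$. Some element of $A$ interchanges $V^+$ and $V^-$. Let $K^\pm$ be the image of $K$ in $\mathrm{GL}(V^\pm)$, and let $S^\pm$ be its derived group. We need the following standard facts; see [Dy] for the maximality and [T] for the duality.

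**(F1)** The group $K^+$ is one of the following: $\mathrm{GL}_p\cdot\mathrm{GL}_q$ on $\mathbb C^p\otimes\mathbb C^q$; $\mathrm{GL}_n$ on symmetric or skew matrices; $\mathbb C^*\mathrm{SO}_n$ on $\mathbb C^n$, $n\ge3$; $\mathbb C^*\mathrm{Spin}_{10}$ on $\mathbb C^{16}$; $\mathbb C^*\mathsf E_6$ on $\mathbb C^{27}$. It is either $\mathrm{GL}(V^+)$ or a maximal connected subgroup of it.

**(F2)** The $K^+$-orbit closures, called *rank varieties*, form a chain $0=Y_0\subset\dots\subset Y_r=V^+$. The dual of $Y_j$ is linearly equivalent to $Y_{r-j}$.

**(F3)** Either $S^+$ has the same orbits as $K^+$, or its invariants are generated by one form $\delta$. In the second case its orbits are the nonzero levels of $\delta$ and the nonopen $K^+$-orbits.

**Lemma 2.** *For any pair, the normalizer $N(K)$ of $K$ in $\mathrm{GL}(\mathfrak p)$ is $A\mathbb T$.*

*Proof.* The $K$-invariant symmetric forms on $\mathfrak p$ are the sums $\sum c_iB|_{\mathfrak p_i}$. So, modulo $\mathbb T$, an element of $N(K)$ preserves $B|_{\mathfrak p}$. Extend it to $\mathfrak k\subset\mathfrak{gl}(\mathfrak p)$ by conjugation. It then preserves the bracket on $\mathfrak k\times\mathfrak g$, and hence preserves $B|_{\mathfrak k}$. The identity $B(k,[x,y])=B([k,x],y)$ shows that it also preserves the bracket on $\mathfrak p\times\mathfrak p$. $\square$

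**Lemma 3.** *Let $\mathfrak p$ be simple, and let $\mathfrak s\subseteq\mathfrak{gl}(\mathfrak p)$ be a $K$-submodule containing $\mathfrak k$. Then $\mathfrak s$ is stable under transposition. If $\mathfrak s\cap\mathfrak{so}(\mathfrak p)\ne\mathfrak k$, this intersection contains an operator of rank $2$.*

*Proof.* Write $\mathfrak{gl}(\mathfrak p)=\mathfrak p\otimes\mathfrak p=\mathfrak k\oplus E\oplus S^2\mathfrak p$, where $E$ is the kernel of the bracket on $\bigwedge^2\mathfrak p$. It suffices to show that every simple submodule of $E$ has multiplicity one in $\mathfrak p\otimes\mathfrak p$ and has a highest vector of the form $x\wedge y$.

Let $\Omega=\sum k_i\otimes k_i$ for a $B$-orthonormal basis of $\mathfrak k$. Then $B(\Omega(x\otimes y),u\otimes v)=B([x,u],[y,v])$. The Jacobi identity gives
$$B\big(\Omega(x\otimes y-y\otimes x),u\otimes v\big)=B([x,y],[u,v]).$$
Thus $\Omega E=0$.

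Let $x\mapsto -x^*$ be the conjugation of a $\theta$-stable compact form, and put $|x|^2=B(x,x^*)$. Fix a $*$-stable Cartan subalgebra of $\mathfrak k$, positive roots, and root vectors $e_\alpha$ of norm one. Let $x\in\mathfrak p$ be a highest vector of norm one and weight $\lambda$. Put $c(\mu)=(\mu,\mu+2\rho)$.

The highest weight of a simple submodule of $E$ is $\lambda+\mu$ for some weight $\mu\ne\lambda$ of $\mathfrak p$. Since $\Omega E=0$, we have $c(\lambda+\mu)=2c(\lambda)$, that is, $c(\lambda)-c(\mu)=2(\lambda,\mu)$. Applying the Casimir operator to a vector $y\neq0$ of weight $\mu$ gives the first equality in
$$\sum_{\alpha>0}|[e_\alpha,y]|^2=(\lambda,\mu)|y|^2=|[x^*,y]|^2-|[x,y]|^2.\tag{3}$$
The second follows from $[[x,x^*],y]=(\lambda,\mu)y$.

The left side of (3) is positive. Hence $[x^*,y]\neq0$, and $\beta=\lambda-\mu$ is a positive root of $\mathfrak k$. Moreover,
$$|[x^*,y]|=|B([x^*,y],e_\beta)|=|[e_\beta,y]|.$$
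So (3) forces $[e_\alpha,y]=0$ for all positive $\alpha\ne\beta$. As $y$ is not a highest vector, $\beta$ is simple. The weight space of weight $2\lambda-\beta$ in $\mathfrak p\otimes\mathfrak p$ is therefore spanned by $x\otimes y$ and $y\otimes x$. Its only highest vectors are the multiples of $x\wedge y$. $\square$

Call a closed subgroup $H\subseteq\mathrm{GL}(\mathfrak p)$ *saturated* if it contains every linear automorphism that maps each $H$-orbit to itself. The stabilizer of a cone is saturated.

For $\mathfrak{so}_{2,4}$, let $\tilde K\supset K$ be the image of $\mathrm{SL}_2^3$. It is determined by $K$, being generated by $[K,K]$ and the derived group of the centralizer of $[K,K]$.

**Proposition.** *Let $(\mathfrak g,\theta)$ be irreducible, let $K'=g^{-1}Kg$ with $g\in\mathrm{GL}(\mathfrak p)$, and let $H$ be a saturated group containing $K$ and $K'$. After possibly interchanging $K$ and $K'$, one of the following holds.*

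(a) *$K$ and $K'$ are conjugate in $H$.*

(b) *There is a group $\hat K$ with $K\subseteq\hat K\subseteq H\cap\mathrm{SO}(\mathfrak p)$ of the following kind. Either $\mathfrak p$ is a simple $K$-module and $\hat K$ is $\mathrm{SO}(\mathfrak p)$, $\mathsf G_2\subset\mathrm{SO}_7$, $\mathrm{Spin}_7\subset\mathrm{SO}_8$ or $\mathrm{SL}_2\cdot\mathrm{Sp}_{2m}\subset\mathrm{SO}_{4m}$ with $m\ge2$; or the pair is Hermitian and $\hat K=K\simeq\mathrm{GL}(V^+)$.*

(c) *$\mathfrak g_{\mathbb R}=\mathfrak{so}_{2,4}$, and $H$ contains $\tilde K$ and $\tilde K'$.*

*Proof when $\mathfrak p$ is simple.* Since $H^\circ$ is irreducible, $\mathfrak s=\operatorname{Lie}H\cap\mathfrak{sl}(\mathfrak p)$ is semisimple. By Lemma 3, $\sigma(\xi)=-\xi^{\top}$ is an automorphism of $\mathfrak s$. The $K'$-invariant form defines an automorphism $\sigma'$ in the same way.

Suppose that the fixed algebra of $\sigma$ is larger than $\mathfrak k$, and let $\hat K$ be the corresponding connected reductive group. Choose a maximal compact subgroup $\hat K_c$ containing the compact form of $K$. By Schur's lemma it preserves $B(x,y^*)$. It also preserves $B$, so it preserves $\mathfrak p_{\mathbb R}=\mathfrak p\cap\mathfrak g_{\mathbb R}$.

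We apply Simons' theorem [Si]: an irreducible compact connected orthogonal group that is not transitive on the unit sphere fixes every algebraic curvature tensor with values in its Lie algebra. If $\hat K_c$ fixed the tensor $(x,y)\mapsto\operatorname{ad}[x,y]$, it would normalize $\mathfrak k=[\mathfrak p,\mathfrak p]$, and Lemma 2 would give $\hat K=K$. So $\hat K_c$ is transitive on the sphere.

By the classification of such groups [Be, 7.13], those with irreducible complexification give the four groups in (b) and $\mathrm{Spin}_9\subset\mathrm{SO}_{16}$. The least rank of a nonzero element of $\mathfrak{spin}_9$ is that of a long root vector, namely $4$. So Lemma 3 excludes $\mathrm{Spin}_9$, and (b) holds.

We may now assume that $\sigma$ and $\sigma'$ have fixed algebras $\mathfrak k$ and $\mathfrak k'$. Write $\mathfrak s=\bigoplus\mathfrak s_j$ with $\mathfrak s_j$ simple, and $\mathfrak p=\bigotimes U_j$. Since $\mathfrak k$ is irreducible, $\sigma$ cannot interchange two ideals. Thus $\mathfrak k=\bigoplus\mathfrak k_j$, with $\mathfrak k_j\subseteq\mathfrak s_j$ irreducible on $U_j$, and similarly for $\mathfrak k'$.

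Twisting $U_j$ by $\sigma$ gives $U_j^*$. If $U_j\simeq U_j^*$, then $\sigma|_{\mathfrak s_j}$ is conjugation by an operator commuting with $\mathfrak k_j$, so it is trivial. The same holds for $\sigma'$, whence $\mathfrak k_j=\mathfrak s_j=\mathfrak k_j'$. Otherwise $\mathfrak s_j$ has type $\mathsf A_n$, $\mathsf D_{2n+1}$ or $\mathsf E_6$, and both involutions are outer on it. For these types, an outer involution is determined up to inner conjugacy by the dimension of its fixed algebra. So (a) follows once we show that $\dim\mathfrak k_j=\dim\mathfrak k_j'$ for all $j$.

If at most one $U_j$ is not self-dual, this follows from $\dim\mathfrak k=\dim\mathfrak k'$. Otherwise two of the $U_j$ have dimension at least $3$. By Cartan's list, a nonsimple $\mathfrak k$ is one of the following:

- $\mathfrak{so}_p\oplus\mathfrak{so}_q$ or $\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q}$, on the product of the natural modules;
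- the sum of $\mathfrak{sl}_2$ and a simple algebra, on a module $\mathbb C^2\otimes U$.

Hence $\mathfrak p=U_1\otimes U_2$, and $\mathfrak k$ is $\mathfrak{so}(U_1)\oplus\mathfrak{so}(U_2)$ or $\mathfrak{sp}(U_1)\oplus\mathfrak{sp}(U_2)$. The same holds for $\mathfrak k'$, and the alternative is the same because $\dim\mathfrak k=\dim\mathfrak k'$. This proves (a).

*Proof in the Hermitian case.* We may assume that $K^+\ne\mathrm{GL}(V^+)$, since otherwise (b) holds.

*Step 1. Either (c) holds, or an $H$-conjugate of $K'$ preserves $V^+$ and $V^-$.*

After conjugating $K'$, both groups lie in one reductive Levi subgroup $L$ of $H^\circ$. If $L$ is reducible on $\mathfrak p$, its summands are $V^\pm$ and we are done. Otherwise write $\operatorname{Lie}[L,L]=\bigoplus\mathfrak l_j$ with $\mathfrak l_j$ simple, and $\mathfrak p=\bigotimes U_j$.

Let $z\in\mathfrak k$ act as $\pm\frac12$ on $V^\pm$, and define $z'\in\mathfrak k'$ similarly. Since $z$ is traceless and has only two eigenvalues, it lies in a single ideal, say $\mathfrak l_1$. Then $V^\pm=U_1^\pm\otimes U$, where $U=\bigotimes_{j>1}U_j$. We distinguish three cases.

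1. $\dim U=1$.
2. $\dim U_1=2$. Then $V^+\simeq V^-$ as $[K,K]$-modules, so $K^+=\mathbb C^*\mathrm{SO}_n$ by (F1).
3. $\dim U>1$ and $\dim U_1>2$. Then $V^+$ is a nontrivial tensor product, so $K^+=\mathrm{GL}_p\cdot\mathrm{GL}_q$. One simple factor acts on $U$ by its natural representation or the dual one, and trivially on $U_1^\pm$. Since $V^\pm$ are dual, $\dim U=2$.

Suppose that $z'$ lies in another ideal $\mathfrak l_2$. Then neither $z$ nor $z'$ is in case 1, and they are not both in case 3. By symmetry let $z$ be in case 2. Whether $z'$ is in case 2 or 3, the natural $\mathrm{SO}_n$-module is a nontrivial tensor product, so $n=4$. Therefore $[L,L]$ is $\tilde K$ or $\mathrm{SL}_2\cdot\mathrm{SL}_4$. In the first case it also equals $\tilde K'$. In the second, $\mathfrak l_1$ is an ideal of $\mathfrak k'$ with centralizer $\mathfrak{sl}_4$ in $\mathfrak{sl}(\mathfrak p)$. Either way (c) holds.

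Suppose now that $z'\in\mathfrak l_1$. Simple modules on which a semisimple element of a simple algebra has exactly two eigenvalues are known [De, 1.3.7–1.3.9]. Either the algebra is $\mathfrak{sl}(U_1)$, $\mathfrak{sp}(U_1)$ or $\mathfrak{so}(U_1)$; or the module is an exterior power for $\mathfrak{sl}_n$ or a (half-)spin module for $\mathfrak{so}_n$, and the element is conjugate to a multiple of the first fundamental coweight.

Both $z$ and $z'$ have eigenvalues $\pm\frac12$ with equal multiplicities. Hence $z'$ is conjugate to $\pm z$ under $L$, or under $\mathrm O(U_1)$ if $\mathfrak l_1=\mathfrak{so}(U_1)$. In the latter case $\dim U_1\ge6$ and $\dim U\le2$. Any two vectors of $U_1$ are then fixed by a reflection, so $\mathrm O(U_1)$ and $\mathrm{SO}(U_1)$ have the same orbits on $\mathfrak p$. As $H$ is saturated, $\mathrm O(U_1)\subseteq H$. So we may assume $z'=\pm z$, which completes Step 1.

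*Step 2. If $K'$ preserves $V^+$ and $V^-$, then (a) holds.*

Let $F$ be generated by $K$, $K'$ and the scalars. Then $F\subseteq\mathbb C^*H$ and $[F,F]\subseteq H$. We may multiply $g$ by $N(K)$ on the left and by $F$ on the right. So assume that $g=(g^+,g^-)$ preserves both summands.

By (F1), the image $F^\pm$ of $F$ in $\mathrm{GL}(V^\pm)$ is $\mathrm{GL}(V^\pm)$ or $K^\pm$. If $F^+=\mathrm{GL}(V^+)$, we make $g^+=1$ using $F$. If $F^+=K^+$, then $g^+$ normalizes $K^+$. Together with its contragredient it gives an element of $N(K)$, and again we can make $g^+=1$. Thus $g=(1,u)$.

The group $M=\{v\mid(1,v)\in F\}$ is normal in $F^-$. It contains the scalars and all commutators $k^{-1}u^{-1}ku$ with $k\in K^-$. There are four possibilities.

- $M=\mathbb C^*$. The commutators are scalars of determinant one, so they are trivial by connectedness. Hence $u$ is scalar and $g\in F$.
- $M=\mathrm{GL}(V^-)$. Then $g\in F$.
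- $F^-=K^-=\mathrm{GL}_p\cdot\mathrm{GL}_q$ and $M$ is one factor, say $\mathrm{GL}_p$. Then $u$ normalizes $M$, so $u\in K^-$ by the Skolem–Noether theorem. Its image in $K^-/M=\mathrm{PGL}_q$ is central. Hence $u\in M$ and $g\in F$.
- $M=F^-=K^-$. Then $u$ normalizes $K^-$, and $1\times S^-\subseteq H$. By (F2) and (F3), a scalar multiple of $u$ preserves every $S^-$-orbit. After this rescaling, $g\in H$ by saturation.

In each case (a) holds. $\square$

*Proof of Theorem 3.* Apply the Proposition to the stabilizer $H$ of $C$. In case (a) we have $g\in N(K)H$, and Lemma 2 applies.

In case (b), after possibly interchanging the cones, $C$ is $\hat K$-stable. From the orbits of these groups, $C$ is one of the following: $0$; $\mathfrak p$; the quadric $B(x,x)=0$; one of $V^\pm$; the cone of rank one tensors in $\mathbb C^2\otimes\mathbb C^{2m}$. In the first three cases $C'=C$, and in the fourth $C'$ is one of $V^\pm$.

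In the last case, each of $C,C'$ is determined by an ideal $\mathfrak{sl}_2$ of $\mathfrak k$ that acts on $\mathfrak p$ by copies of $\mathbb C^2$. If the two ideals differ, then $\mathfrak p=\mathbb C^2\otimes\mathbb C^2\otimes U$. The exchange of the first two factors normalizes $K$ and carries $C$ to $C'$.

In case (c), both cones are among the seven orbit closures of $\mathrm{GL}_2^3$. Their dimensions are $0,4,5,5,5,7,8$, and those of dimension $5$ are the three Segre cones. $\square$

*Proof of Theorem 4.* Each of the three exceptional Segre varieties satisfies $X=\check X$. So (i) and (ii) are equivalent by Theorem 3. By Theorem 2, (ii) is equivalent to $\check Z\in\Gamma_e\cdot Z$. The equality $\Gamma_e=\Gamma_I$ is part of Theorems 7 and 8. $\square$

*Proof of Theorem 5.* By an *isotropy group* we mean a linear group equivalent to $K\subset\mathrm{GL}(\mathfrak p)$ for some pair. Call a cone $C$ *good* if it is stable under an isotropy group $K$ for which $\check C\in N(K)\cdot C$. Products of good cones are good.

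The components of $e$ can be rescaled independently by elements of $K$ fixing $\mathfrak a_e$. So $tC(e,Z)=C(e,tZ)$ for $t\in\mathbb T$. By Lemma 2 and Theorem 2, the condition $\check C\in N(K)\cdot C$ is therefore equivalent to $\check Z\in\Gamma_e\mathbb T\cdot Z$. This proves the first claim. It remains to show that a self-dual $K$-stable cone $C$ is good.

*Step 1. Reduction to cones that are not products.* Splitting off the vertex and a complement to the span, write $K$-equivariantly
$$C=V_1\times C_0\times0\subseteq V_1\oplus V_0\oplus V_2,$$
where $C_0$ spans $V_0$ and $\check C_0$ spans $V_0^*$. Self-duality of $C$ implies that $\dim V_1=\dim V_2$ and that $C_0$ is self-dual.

Let $C_0=Y\times Y'\subseteq V\oplus V'$. The Lie algebra of the stabilizer of $C_0$ is graded by the scalars on $V$. An element $\xi$ of it lying in $\operatorname{Hom}(V,V')$ satisfies $\langle\xi Y,\check Y'\rangle=0$, so $\xi=0$. Hence the connected stabilizer preserves $V$ and $V'$. It follows that the projections of any two product decompositions commute. So $C_0$ has a unique decomposition into indecomposable factors, and they are $K$-stable. Thus $C$ is equivalent to the product of $V_1\times0$, some cones $Y\times\check Y$, and some self-dual cones $Y$, where each $Y$ is a factor of $C_0$.

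We shall use the following observation, which comes from looking at the fibers of the projection to $V$.

$(*)$ *Let a cone in $V\oplus V'$ be stable under a group acting only on $V$. If this group has a dense orbit in the closure of the projection of the cone to $V$, then the cone is a product.*

The span of a factor $Y$ is a sum of simple $K$-submodules. If it contains only one half of a Hermitian $\mathfrak p_i$, then $Y$ is a rank variety by $(*)$. Otherwise $Y$ is stable under an isotropy group.

In the second case $Y\times\check Y$ is good, by the exchange of the factors. In the first case $Y\times\check Y\subset V^+\oplus V^-$ equals its own dual, so it is good. This also covers $V_1\times0$. A self-dual rank variety has $r$ even, so by (F1) it is stable under one of the isotropy groups $\mathrm{SO}_p\cdot\mathrm{SO}_q$, $\operatorname{Ad}\mathrm{Sp}_{2m}$, $\operatorname{Ad}\mathrm{SO}_n$, $\mathrm{SO}_n$, $\mathrm{Spin}_9$.

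We may therefore assume that $C$ is not a product. Let $H$ be its stabilizer, and choose an isotropy group $K\subseteq H$ with the least number $d$ of factors. If $d=1$, Theorem 4 applies, so let $d\ge2$. Both $C$ and $\check C$ span $\mathfrak p$. By $(*)$, no component $x_i$ of a general $x\in C$ is nilpotent.

*Step 2. A reductive Levi subgroup $L\supseteq K$ of $H^\circ$ preserves every $\mathfrak p_i$.* Suppose not. Then there are $i\ne j$, simple submodules $U\subseteq\mathfrak p_i$ and $V\subseteq\mathfrak p_j$, and $(a,b)\ne(0,0)$ such that $\operatorname{Lie}L$ contains all the operators
$$x\mapsto aB(x,v)u+bB(x,u)v,\qquad u\in U,\ v\in V.$$
Since $\operatorname{Lie}L$ is a self-dual $K$-module, it contains a similar family for $U^*$ and $V^*$.

Take general $x\in C$ and general $y\perp T_xC$. All their components in simple summands are nonzero, and
$$a\,y_{U^*}\otimes x_{V^*}+b\,x_{U^*}\otimes y_{V^*}=0.$$
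Hence $ab\neq0$, $y_{U^*}=cx_{U^*}$ and $y_{V^*}=\kappa cx_{V^*}$, where $\kappa=-a/b$. Likewise $y_U$ and $y_V$ are proportional to $x_U$ and $x_V$.

If $\mathfrak p_i$ is Hermitian, then $[x_i^+,x_i^-]\ne0$, because $x_i$ is not nilpotent. So $[x_i,y_i]=0$ forces the two proportionality factors in $\mathfrak p_i$ to agree. The same applies to $\mathfrak p_j$. Thus $(y_i,y_j)=c(x_i,\kappa x_j)$. It follows that the orthogonal Lie algebra of $B|_{\mathfrak p_i}+\kappa B|_{\mathfrak p_j}$ is tangent to $C$. Replacing $K_i\times K_j$ by the corresponding group $\mathrm{SO}(\mathfrak p_i\oplus\mathfrak p_j)$ lowers $d$, a contradiction.

*Step 3. Matching the summands.* Let $H_i$ be the subgroup of $H$ acting only on $\mathfrak p_i$. It is saturated in $\mathrm{GL}(\mathfrak p_i)$. Fix an enumeration of the types of irreducible pairs. Replace each $K_i$ by an isotropy group on $\mathfrak p_i$ of the earliest type that occurs in $H_i$. The stabilizer of $\check C$ is $H^\top$, so $K$ has the same minimality properties for $\check C$. Let $gC=\check C$. Then $K'=g^{-1}Kg\subseteq H$ has these properties for $C$. It suffices to show that $K'$ is $H$-conjugate to $K$.

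We may assume that $K'\subseteq L$. By Step 2, the factors of $K$ and those of $K'$ give two partitions of the set of simple $L$-summands of $\mathfrak p$ into blocks of size at most two. Let $\mathcal P$ be a class of the equivalence relation generated by both partitions, and suppose that $\mathcal P$ is not a common block.

Take a block $\{V^+,V^-\}\subseteq\mathcal P$, belonging say to $K_i$. Let $K_j'$ be the factor of $K'$ that acts on $V^+$. The commutators of $K_i$ with $K_j'$ act only on $V^+$. Both groups are irreducible there, so their projections to any simple factor of $L|_{V^+}$ do not commute. Hence $L$ contains the derived group of $L|_{V^+}$, acting only on $V^+$. The same holds for $V^-$. By $(*)$, (F1) and (F3), we get $L|_{V^\pm}=K^\pm$, the invariants $\delta$ exist, and they do not vanish identically on $C$.

So all the linear groups $L|_V$ with $V\in\mathcal P$ are equivalent. Their derived groups and the centers of the Hermitian factors in $\mathcal P$ generate a subgroup of $H$ that is transitive on each nonzero level of $f=\prod_{V\in\mathcal P}\delta(x_V)$. Therefore $H$ contains every linear automorphism of $\bigoplus_{V\in\mathcal P}V$ preserving $f$. In particular, it realizes every permutation of $\mathcal P$. By minimality of $d$, the two partitions have equally many blocks in $\mathcal P$. After conjugating $K'$ in $H$, we may thus assume that $K'=\prod K_i'$ with $K_i'\subseteq H_i$.

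*Step 4. Matching the factors.* By the choice of types, $uK_i'u^{-1}=K_i$ for some $u\in\mathrm{GL}(\mathfrak p_i)$. Apply the Proposition to $H_i$. In case (a) there is nothing to prove.

In cases (b) and (c), let $f$ be the quadratic invariant of $\hat K$, respectively the quartic invariant of $\tilde K$. This group is transitive on each nonzero level of $f$ and has finitely many orbits on the zero level. By $(*)$, $f$ does not vanish identically on $C$, and $H_i^\circ$ has no open orbit in $\mathfrak p_i$. Hence $H_i^\circ$ preserves $f$, and $H_i$ contains every linear automorphism preserving $f$. So $f$ is also the invariant of $K_i'$, respectively $\tilde K_i'$, which is unique up to a scalar in its degree. A scalar multiple of $u$ therefore preserves $f$ and lies in $H_i$.

Thus $K'$ is $H$-conjugate to $K$, and $C$ is good. $\square$

*Proof of Theorem 6.* The dual of $\mathbb Cs$ in $\mathfrak a_e$ is the hyperplane $s^\perp$.

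(a) By Theorem 4, $X$ is self-dual if and only if $\dim\mathfrak a_e=2$ and $B(s,ws)=0$ for some $w\in\Gamma_e$. For isotropic $s$, take $w=1$. Otherwise write $s=(\cos\varphi,\sin\varphi)$ up to a scalar, with $\varphi\in\mathbb C$. For a rotation through $\psi$, the condition reads $\cos\psi=0$. For the reflection in a line at angle $\mu$, it reads $\cos2(\varphi-\mu)=0$. The possible groups are given by Theorems 7 and 8, and this yields the second column of the table. The third column follows from Theorems 2(ii) and 3. The exception in Theorem 3 does not affect it, since the two $A$-conjugate Segre varieties consist of nilpotent elements.

(b) Every weight of $\mathfrak a_e$ in $\mathfrak g$ is supported on a single summand $\mathfrak a_e\cap\mathfrak p_i$. So no nonzero weight vanishes on $s^\perp$. By (2),
$$\operatorname{codim}\check X=1+\dim\mathfrak n,\qquad \operatorname{codim}X\ge\dim\mathfrak a_e-1+\dim\mathfrak n.$$
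Hence self-duality forces $\dim\mathfrak a_e=2$. In that case $s=s_1+s_2$ with both components nonisotropic, and $s^\perp=\mathbb C(s_1+cs_2)$ with $c\ne0$. Now apply the first claim of Theorem 5. $\square$

## 5. Classification for classical $\mathfrak g$

In this section and the next, the pair is irreducible and (1) holds.

An element of $A$ preserving $\mathfrak a_I$ can be corrected by the centralizer of $\mathfrak a_I$ in $K$ so that it preserves $\mathfrak a$. Hence $\Gamma_e\subseteq\Gamma_I$. Conversely, every automorphism of $\Sigma$ lifts to $A$. Indeed, the Weyl group lifts to $K$, and $-1$ lifts to $\theta$. These generate $\operatorname{Aut}\Sigma$ unless $\Sigma$ has type $\mathsf D$. In that case $\mathfrak g_{\mathbb R}$ is split or complex, and diagram automorphisms lift.

Let $J$ be the group of inner automorphisms of $\mathfrak g_I$ that commute with $\theta$.

**Lemma 4.** *If a lift of $w\in\Gamma_I$ preserves the orbit $J\cdot e$, then $w\in\Gamma_e$. In particular, $-1\in\Gamma_e$.*

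*Proof.* By [KR, Proposition 1], $J$ is generated by $K_I$ and the elements $\exp\operatorname{ad}t$, where $t\in\mathfrak a\cap\mathfrak g_I$ and $\alpha(t)\in\pi i\mathbb Z$ for all $\alpha\in I$. By adding an element of $\mathfrak a_I$ to $t$, we can arrange this for all $\alpha\in\Pi$. So every element of $J$ extends to an element of $A$ fixing $\mathfrak a_I$ pointwise. This proves the first claim. For the second, note that $\theta e=-e\in K_Ie$. $\square$

The principal nilpotent elements of $\mathfrak p_I$ form a single $J$-orbit [KR]. Let $D$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. For $\mathfrak{sl}_n(D)$, the $(-1)$-distinguished elements are exactly the principal ones, by [BC] and [PT, Theorem 8].

If $\mathfrak g_{\mathbb R}=\mathfrak{sl}_n(D)$, a subset $I$ corresponds to a decomposition $n=n_1+\dots+n_m$. We have $\dim\mathfrak a_I=m-1$, and $e$ is principal in each block.

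Otherwise $\mathfrak g_{\mathbb R}$ is the derived isometry algebra of a nondegenerate form on $D^n$. A subset $I$ corresponds to an orthogonal decomposition
$$D^n=(P_1\oplus P_1^*)\oplus\dots\oplus(P_m\oplus P_m^*)\oplus Q,$$
where $P_j$ and $P_j^*$ are isotropic of dimension $n_j\ge1$, and $\dim\mathfrak a_I=m$. The element $e$ is the sum of principal elements for the algebras $\mathfrak{sl}_{n_j}(D)$ and a $(-1)$-distinguished element for the isometry algebra of $Q$. The latter elements are listed in [BC] and [PT, Theorems 9–13].

**Theorem 7.** *For classical $\mathfrak g_{\mathbb R}$ we have $\Gamma_e=\Gamma_I$. If $\dim\mathfrak a_e=2$, this group is as follows.*

(i) *For $\mathfrak{sl}_n(D)$, it is $\{\pm1\}$ if $n_1,n_2,n_3$ are distinct. It is dihedral of order $4$ if exactly two of them are equal, and of order $12$ if all three are equal.*

(ii) *For the isometry algebras, it is dihedral of order $8$ if $n_1=n_2$, and of order $4$ otherwise. The only exceptions are $\mathfrak{so}_{4,4}$ and $\mathfrak{so}_8(\mathbb C)$ with $\{n_1,n_2\}=\{1,3\}$, where it is dihedral of order $12$.*

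*Proof.* For $\mathfrak{sl}_n(D)$, the element $e$ is principal in $\mathfrak p_I$, so Lemma 4 gives the equality. The group $\Gamma_I$ is generated by $-1$ and the permutations of blocks of equal size.

Consider an isometry algebra with $\Sigma\ne\mathsf D_4$. Then $\operatorname{Aut}\Sigma$ is the group of signed permutations. So $\Gamma_I$ is generated by the $m$ sign changes and the permutations of blocks with equal $n_j$. These lift to isometries that commute with $\theta$ and are trivial on $Q$. Such lifts preserve $J\cdot e$, and Lemma 4 applies.

If $\Sigma=\mathsf D_4$ and $I\ne\Pi$, all components of $I$ have type $\mathsf A$. So $e$ is again principal in $\mathfrak p_I$. Here $\operatorname{Aut}\Sigma$ is the Weyl group of $\mathsf F_4$. The subsets $2\mathsf A_1$ and $\mathsf A_2$ span subsystems $\mathsf B_2$ and $\mathsf A_2$ of $\mathsf F_4$, which give the orders $8$ and $12$ by [Ho]. The subsets of type $\mathsf A_2$ are those with $\{n_1,n_2\}=\{1,3\}$. $\square$

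## 6. Classification for exceptional $\mathfrak g$

If $\mathfrak g_{\mathbb R}$ is split or complex, then $\Sigma$ has the same type as $\mathfrak g_{\mathbb R}$. Otherwise $\Sigma$ is $\mathsf F_4$ for EII, EVI and EIX, $\mathsf C_3$ for EVII, $\mathsf{BC}_2$ for EIII, $\mathsf A_2$ for EIV, and $\mathsf{BC}_1$ for FII.

**Theorem 8.** *For exceptional $\mathfrak g_{\mathbb R}$ we have $\Gamma_e=\Gamma_I$. Table 1 lists the types of all $I$ with $\dim\mathfrak a_I=2$ according to the order of this group. The group of order $2$ is $\{\pm1\}$, and the others are dihedral.*

TABLE 1

| $\Sigma$ | order 2 | order 4 | order 8 | order 12 |
|---|---|---|---|---|
| $\mathsf A_2$, $\mathsf G_2$ | | | | $\varnothing$ |
| $\mathsf{BC}_2$ | | | $\varnothing$ | |
| $\mathsf C_3$ | | $\tilde{\mathsf A}_1$ | $\mathsf A_1$ | |
| $\mathsf F_4$ | | $\mathsf A_1{+}\tilde{\mathsf A}_1$ | $\mathsf B_2$ | $\mathsf A_2$, $\tilde{\mathsf A}_2$ |
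| $\mathsf E_6$ | | $\mathsf A_4$, $\mathsf A_3{+}\mathsf A_1$, $\mathsf A_2{+}2\mathsf A_1$ | | $\mathsf D_4$, $2\mathsf A_2$ |
| $\mathsf E_7$ | $\mathsf A_4{+}\mathsf A_1$ | $\mathsf D_5$, $\mathsf A_5'$, $\mathsf A_3{+}\mathsf A_2$, $\mathsf A_3{+}2\mathsf A_1$, $2\mathsf A_2{+}\mathsf A_1$ | $\mathsf D_4{+}\mathsf A_1$ | $\mathsf A_5''$, $\mathsf A_2{+}3\mathsf A_1$ |
| $\mathsf E_8$ | | $\mathsf A_6$, $\mathsf D_5{+}\mathsf A_1$, $\mathsf A_5{+}\mathsf A_1$, $\mathsf A_4{+}\mathsf A_2$, $\mathsf A_4{+}2\mathsf A_1$, $\mathsf A_3{+}\mathsf A_2{+}\mathsf A_1$ | $\mathsf D_6$, $2\mathsf A_3$, $2\mathsf A_2{+}2\mathsf A_1$ | $\mathsf E_6$, $\mathsf D_4{+}\mathsf A_2$ |

A tilde marks short roots. The roots orthogonal to $\mathsf A_5'$ form a system $\mathsf A_1$, and those orthogonal to $\mathsf A_5''$ form a system $\mathsf A_2$.

*Proof.* Here $\operatorname{Aut}\Sigma$ is generated by $-1$ and the Weyl group $W$. So $\Gamma_I$ is obtained by adjoining $-1$ to $N_W(W_I)/W_I$, where $W_I$ is the parabolic subgroup of $I$. These quotients are computed in [Ho], and they give Table 1.

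If $\dim\mathfrak a_I\le1$, the equality $\Gamma_e=\Gamma_I$ follows from $-1\in\Gamma_e$. Let $\dim\mathfrak a_I\ge2$. From the restricted root multiplicities [He], each simple factor of the real form of $\mathfrak g_I$ is a complex algebra or one of
$$\mathfrak{sl}_n(\mathbb R),\quad\mathfrak{sl}_3(\mathbb H),\quad\mathsf E_{6(6)},\quad\mathsf E_{6(-26)},\quad\mathfrak{so}_{p,q}.$$
Only $\mathfrak{sl}_n(\mathbb R)$ and $\mathfrak{sl}_n(\mathbb C)$ can be repeated, and in these factors $e$ is principal. By Lemma 4, it suffices to show that for each factor, all automorphisms commuting with $\theta$ preserve each $(-1)$-distinguished $J$-orbit.

For a complex factor this holds because the distinguished orbits of [BC] are stable under diagram automorphisms. For the first four displayed types, the outer automorphism group of the complexified factor is trivial or generated by $\theta$, and $\theta$ preserves every nilpotent orbit.

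For $\mathfrak{so}_{p,q}$, a $(-1)$-distinguished element has only odd Jordan blocks [PT, Theorem 9]. Changing the sign on one block gives an element of $\mathrm O_p\times\mathrm O_q$ of determinant $-1$ that fixes it. This accounts for all outer automorphisms unless $p=q=4$. In that case the possible Jordan types are $(7,1)$, $(5,3)$ and $(3,3,1,1)$. Each has two choices of signs, which are interchanged by the exchange of the two copies of $\mathbb C^4$. By the preceding remark, each type is therefore a single $J$-orbit. The three orbits have different dimensions, so all automorphisms preserve them. $\square$

## 7. Geometric properties

*Counting orbit closures.* For the adjoint module of $\mathsf E_8$, the last row of Table 1 and [BC] give 17 nilpotent orbits with $\dim\mathfrak a_e=2$. Five of them have $|\Gamma_e|=8$, namely $\mathsf D_6$, $\mathsf D_6(a_1)$, $\mathsf D_6(a_2)$, $2\mathsf A_3$ and $2\mathsf A_2+2\mathsf A_1$. By Theorem 6, they give the five pencils mentioned in Section 1. The other twelve give the 24 isolated varieties.

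*Smooth examples.* If $\Sigma$ is $\mathsf B_2$ or $\mathsf{BC}_2$, the closure of every semisimple orbit in $\mathbf P(\mathfrak p)$ is self-dual. These pencils contain $\mathbf P^1\times\mathbf P^{n-1}$ for $\mathfrak{so}_{2,n}$, and $\mathrm{Gr}(2,5)$ for $\mathfrak{so}_5(\mathbb C)$. Neither $\mathrm{Gr}(2,5)$ nor the Segre variety with $n$ odd lies on a smooth quadric. Every nilpotent orbit closure lies on the quadric $B(x,x)=0$, so these smooth varieties do not occur in Theorem 1.

*Equal dimension and degree do not suffice.* If $\Sigma=\mathsf A_2$, then $\mathfrak p$ is the traceless part of a simple Jordan algebra of degree three, and $\dim\mathfrak p=5,8,14$ or $26$. For $c\ne0,1$, the sextic
$$X_c:\quad 6(\operatorname{tr}x^3)^2=c\,(\operatorname{tr}x^2)^3$$
is $X(0,\mathbb Cs)$, where $s$ makes an angle $\varphi$ with a mirror and $c=\cos^23\varphi$. By Theorem 2, $\check X_c=X_{1-c}$. By Theorem 3, these sextics are pairwise projectively inequivalent. Thus each has the same dimension and degree as its dual, but only $X_{1/2}$ is self-dual.
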